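# Distinct Squares with a Common Prefix: A Counterexample to the Fazekas–Mercaş Conjecture and a Tight Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Fazekas and Mercaş (SOFSEM 2021, DCFS 2022) conjectured a local form of the Fraenkel–Simpson square conjecture: if the roots of several distinct squares in a word all begin with one of these roots, $u$, then there are fewer of them than occurrences of $u$. We disprove this conjecture with binary words in which $2M+2$ occurrences of $u$ support $3M$ distinct squares. We also show that the failure is caused by overlaps between occurrences of $u$. Without overlaps, and hence for every unbordered $u$, the conjectured bound holds for squares and for all higher powers. If each occurrence overlaps at most one other, as in our counterexample, the optimal coefficient for squares is exactly $3/2$. The upper bounds come from a weighted count of circuits in the Rauzy graphs of the sequence of return words of $u$.

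## 1 Introduction

The *root* of a square $xx$ is the nonempty word $x$. How many different roots can begin with the same word?

Without a condition on the beginning, the answer is known. Fraenkel and Simpson [7] showed in 1998 that at most two squares have their last occurrence at any one position. They conjectured that a word has fewer distinct squares than letters. Brlek and Li [3] confirmed this by charging squares to independent circuits in Rauzy graphs, and obtained the bound $n-\sigma$ for words of length $n$ with $\sigma$ distinct letters. Li, Pachocki, and Radoszewski [9] proved the bound $(n-\sigma)/(\ell-1)$ for $\ell$-th powers. Tomita, Guo, and I [11] sharpened such bounds by classifying the circuits through Lyndon words. Recently, Hamai [8] found the optimal coefficient $3/2$ for circular words by giving half weight to certain exceptional circuits.

**Clusters of roots.** These results count all the powers of a word together. Fazekas and Mercaş [5, 6] proposed that the same bounds hold for each prefix separately. Write $|w|_u$ for the number of occurrences of $u$ in $w$, which is the size of the *cluster* of $u$ in their terminology.

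**Conjecture 1.1** (Fazekas and Mercaş). *Let $\ell\ge2$, and let $S$ be a set of nonempty words such that $x^\ell$ is a factor of $w$ for each $x\in S$. If $u\in S$ is a prefix of every word in $S$, then $(\ell-1)|S|<|w|_u$.*

They proved the conjecture when $S$ is a chain in the prefix order, and showed that the bound is then optimal. They also treated two chains with an unbordered common prefix. To our knowledge, the general case has remained open. For squares, the argument of Fraenkel and Simpson gives $|S|\le2(|w|_u-1)$.

**Our results.** Let $R_\ell(w,u)$ be the set of words $x$ with prefix $u$ such that $x^\ell$ is a factor of $w$. Our first theorem refutes the conjecture.

**Theorem 1.2.** *For every $M\ge1$ there are binary words $w$ and $u$ with $u\in R_2(w,u)$ such that*
$$|w|_u=2M+2,\qquad |R_2(w,u)|\ge3M .$$
*Each occurrence of $u$ in $w$ overlaps exactly one other occurrence.*

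Conjecture 1.1 therefore fails for every $M\ge2$, and it cannot be repaired by any constant factor below $3/2$. Our second theorem gives upper bounds in terms of the overlaps. It does not require $u$ itself to be a root.

**Theorem 1.3.** *Let $u$ be a nonempty factor of $w$, and put $N=|w|_u-1$.*

* *(a) If no two occurrences of $u$ in $w$ overlap, then $(\ell-1)|R_\ell(w,u)|\le N$ for every $\ell\ge2$.*
* *(b) If each occurrence of $u$ in $w$ overlaps at most one other, then $|R_2(w,u)|\le\lfloor3N/2\rfloor$.*
* *(c) In all cases, $(\ell-2)|R_\ell(w,u)|\le N$ for every $\ell\ge3$.*

Part (a) proves the conjecture for every unbordered $u$, with any number of chains. Summing it over the letters $u$ of $w$ recovers the bound $(n-\sigma)/(\ell-1)$ of [3, 9]. The words of Theorem 1.2 come within one of the bound in part (b). For squares with unrestricted overlaps we do not determine the optimal coefficient, which lies between $3/2$ and $2$.

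**Proof overview.** We cut $w$ at the occurrences of $u$ and treat the pieces as letters. This gives a word $y$ of length $N$. Without overlaps, a power in $w$ becomes a power in $y$ with its last letter missing. We charge these truncated powers to circuits with the same Lyndon root, as in [3, 8, 11]. The circuit of order one less than the length of the root, which is left uncounted in [8], pays for the missing letter (Proposition 3.3).

An overlap can make a second letter disappear, and the counterexample exploits this. For part (b) we perform two circuit counts and give each the weight $1/2$, adapting Hamai's treatment of exceptional circuits. A root missed by the first count ends a repetition with a letter that is too large. A root missed by the second ends one with a letter that is too small. The two-order argument from the runs theorem [1] then shows that at most $N$ roots are missed in total (Lemma 4.3).

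## 2 Preliminaries

### 2.1 Words and return words

For a nonempty word $x$, write $x^\omega=xxx\cdots$, and write $x^-$ for $x$ without its last letter. A word is *unbordered* if none of its nonempty proper prefixes is also a suffix. Two occurrences of an unbordered word cannot overlap.

Each nonempty word is a power of a unique primitive word. Given an order on the letters, each primitive word has a unique lexicographically least rotation, called a *Lyndon word*. A Lyndon word is unbordered and is smaller than each of its nonempty proper suffixes [10].

Fix $w$ and a nonempty factor $u$. Let $i_0<i_1<\dots<i_N$ be the starting positions of $u$ in $w$. We assume $N\ge1$, since otherwise every $R_\ell(w,u)$ is empty. For $1\le j\le N$, let $y_j$ be the factor of $w$ from position $i_{j-1}$ to position $i_j-1$. These factors are *return words* of $u$ [4]. We regard them as letters and call
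$$y=y_1y_2\cdots y_N$$
the *derived word*. For a letter $c$ of $y$, we write $\|c\|$ for its length in $w$. The word $cu$ contains exactly two occurrences of $u$, one as a prefix and one as a suffix.

A letter $c$ is *short* if $\|c\|<|u|$, and *long* otherwise. Thus $y_j$ is short exactly when the occurrences at $i_{j-1}$ and $i_j$ overlap. If $c$ is short, then $u$ is a prefix of $c^\omega$.

We also put $y_{N+1}=\#$, a new letter that counts as long. We order the letters so that $\|c\|<\|c'\|$ implies $c<c'$, with $\#$ largest.

Let $x\in R_\ell(w,u)$. The word $xu$ is a factor of $w$ that begins and ends with $u$. Cutting $x$ at the occurrences of $u$ in $xu$ gives a factor $X=X_1\cdots X_m$ of $y$, which we call the *code* of $x$. Concatenating its letters returns $x$, so distinct roots have distinct codes.

**Lemma 2.1** (Image of a power). *Let $h\in\{0,\dots,m-1\}$ be the largest index with $\|X_{h+1}\|+\dots+\|X_m\|\ge|u|$. Every occurrence of $x^\ell$ in $w$ gives an occurrence of $X^{\ell-1}X_1\cdots X_h$ in $y$. In particular, if $X_m$ is long, then $(X^\ell)^-$ occurs in $y$.*

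*Proof.* The index $h$ exists because $|x|\ge|u|$. The occurrences of $u$ cut $x^\omega$ into the sequence $X^\omega$. The last of them that lies inside the prefix $x^\ell$ starts right after $X^{\ell-1}X_1\cdots X_h$.

In $w$, an occurrence of $u$ that starts between two occurrences inside $x^\ell$ also lies inside $x^\ell$. Hence the occurrences inside $x^\ell$ are consecutive in $w$, and the pieces between them form a factor of $y$. ∎

### 2.2 Rauzy graphs

Let $v$ be a word of length $n$, and let $P_k$ be its number of distinct factors of length $k$. For $0\le k<n$, the *Rauzy graph* $\Gamma_v(k)$ has the factors of length $k$ as vertices. Each factor of length $k+1$ is an arc from its prefix of length $k$ to its suffix of length $k$.

A *circuit* is a nonempty closed walk. Its vector records how often it traverses each arc, and circuits are *independent* if their vectors are linearly independent.

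Reading $v$ gives a walk through all vertices, so the underlying undirected graph of $\Gamma_v(k)$ is connected. It therefore has at most $P_{k+1}-P_k+1$ independent circuits [2]. Since $P_0=P_n=1$,
$$\sum_{k=0}^{n-1}(P_{k+1}-P_k+1)=n .\tag{1}$$

## 3 Counting truncated powers by their roots

In this section $v$ is any word of length $n$, and $\ell\ge2$. We bound the size of
$$T_\ell(v)=\{X : X\text{ is nonempty and }(X^\ell)^-\text{ is a factor of }v\}.$$

### 3.1 Circuits associated with a Lyndon root

Let $z$ be a Lyndon word of length $p$. We say that $z$ is *present at order $k$* if $k\ge p-1$ and all factors of $z^\omega$ of length $k+1$ occur in $v$. These $p$ factors then form a circuit $C_z(k)$ in $\Gamma_v(k)$.

Let $K_z$ be the number of orders at which $z$ is present. Let $s_z$ be the number of words in $T_\ell(v)$ that are powers of rotations of $z$. The next proof follows the rotation argument used in [3, 8].

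**Lemma 3.1** (Circuits for a fixed root). *We have $K_z\ge(\ell-1)s_z$.*

*Proof.* Assume $s_z>0$. Let $r$ be the largest exponent such that the $r$-th power of some rotation of $z$ belongs to $T_\ell(v)$. Let $t$ be the number of rotations with this property. Then $1\le t\le p$ and
$$s_z\le p(r-1)+t .$$

Mark the $t$ starting positions of these rotations modulo $p$. At a marked position, the factor of $z^\omega$ of length $\ell rp-1$ occurs in $v$. Every position modulo $p$ lies at most $p-t$ steps after a marked one. Hence all factors of $z^\omega$ of length
$$L=\ell rp-1-(p-t)$$
occur in $v$.

It follows that $z$ is present at the orders $p-1,\dots,L-1$, so $K_z\ge(\ell r-2)p+t$. Therefore
$$K_z-(\ell-1)s_z\ge(r-1)p+(\ell-2)(p-t)\ge0 .\qquad∎$$

### 3.2 Counting circuits by graph order

The following lemma is known [8, 11] and goes back to [3]. We include the short proof.

**Lemma 3.2** (Independence). *For fixed $k$, the circuits $C_z(k)$ of the Lyndon words present at order $k$ are independent.*

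*Proof.* Since $|z|\le k+1$, the lexicographically least arc of $C_z(k)$ is the prefix of $z^\omega$ of length $k+1$. Suppose that $z$ and $z'$ have the same least arc and that $|z|\le|z'|$. Then $z'$ is a prefix of $z^\omega$. As $z'$ is unbordered, this forces $z'=z$.

Now take a nontrivial linear combination of the circuits. Among those with a nonzero coefficient, choose the one with the smallest least arc. None of the others traverses that arc, so the combination is not zero. ∎

**Proposition 3.3.** *Every word $v$ satisfies $(\ell-1)|T_\ell(v)|\le|v|$.*

*Proof.* Each word of $T_\ell(v)$ is counted by exactly one $s_z$. By Lemma 3.2, at most $P_{k+1}-P_k+1$ Lyndon words are present at order $k$. Lemma 3.1 and (1) give
$$(\ell-1)|T_\ell(v)|\le\sum_zK_z\le\sum_{k=0}^{n-1}(P_{k+1}-P_k+1)=n .\qquad∎$$

## 4 Proofs of the main theorems

### 4.1 Occurrences without overlaps

*Proof of Theorem 1.3(a) and (c).* Under the hypothesis of (a), all letters of $y$ are long. By Lemma 2.1, the code of every $x\in R_\ell(w,u)$ belongs to $T_\ell(y)$. Proposition 3.3 gives (a).

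Without any hypothesis, Lemma 2.1 shows that $X^{\ell-1}$ occurs in $y$. For $\ell\ge3$, the code thus belongs to $T_{\ell-1}(y)$, and Proposition 3.3 gives (c). ∎

### 4.2 The counterexample

*Proof of Theorem 1.2.* Put
$$A=(\mathtt{ab})^M\mathtt a,\qquad B_i=A(\mathtt{ab})^i\quad(1\le i\le M),\qquad u=B_1,$$
and
$$w=AB_1\;AB_2\cdots AB_M\;AB_M\;A .$$

We first count the occurrences of $u$. The factor $\mathtt{aa}$ occurs exactly once in $u$. In $w$ it occurs once for each displayed block $A$ or $B_i$ other than the final $A$. Each of these $2M+2$ blocks is the start of an occurrence of $u=A\,\mathtt{ab}$. Hence $|w|_u=2M+2$.

Since $|A|<|u|\le|B_i|$, the occurrence at a block $A$ overlaps the occurrence at the next block, and there are no other overlaps.

Next we exhibit the squares. Fix $i$, and put $j=\min(i+1,M)$. Then $w$ contains $AB_iAB_jA$, and we have the following three squares.

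* The word $(\mathtt{ab})^i$ is a prefix of $A$, so $B_i$ is a prefix of $AB_j$. Hence $B_i^2$ occurs in $w$.
* The word $B_i$ is a prefix of $B_j$. Hence $(AB_i)^2$ occurs in $w$.
* The word $B_iA=A(\mathtt{ab})^{M+i}\mathtt a$ is a prefix of $B_jA$. Hence $(B_iA)^2$ occurs in $w$.

All the words $B_i$, $AB_i$ and $B_iA$ begin with $u$. The words $B_i$ have distinct odd lengths. The words $AB_i$ and $B_iA$ have the even length $4M+2+2i$, and they contain $\mathtt{aa}$ twice and once, respectively. These $3M$ roots are therefore distinct, and $u=B_1$ is one of them. ∎

The roots above are covered by just two prefix chains: $B_1,\dots,B_M,B_1A,\dots,B_MA$ and $AB_1,\dots,AB_M$.

**Example.** For $M=2$ we have $A=\mathtt{ababa}$, $u=B_1=\mathtt{ababaab}$, and $B_2=\mathtt{ababaabab}$. The word $w=AB_1AB_2AB_2A$ has length 45. It contains six occurrences of $u$ and the six squares with roots
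$$B_1,\quad B_2,\quad AB_1,\quad AB_2,\quad B_1A,\quad B_2A .$$
Its derived word is $y=A\,B_1\,A\,B_2\,A$, in which only $A$ is short. The square $(B_1A)^2$ leaves only the two letters $B_1A$ in $y$, so Proposition 3.3 does not count it.

### 4.3 The exceptional roots

From now on we assume the hypothesis of Theorem 1.3(b). Equivalently, *no two consecutive letters of $y$ are short*. We identify each word of $R=R_2(w,u)$ with its code.

A code contains a long letter. Indeed, it has no two consecutive short letters, and a single short letter would give a root shorter than $u$. Every code therefore has the form
$$X=Yc\qquad\text{or}\qquad X=Ycd,$$
where $c$ is long, $d$ is short, and $Y$ may be empty. In both cases Lemma 2.1 shows that $XY$ occurs in $y$.

**Lemma 4.1** (Roots ending with a short letter). *If $X=Ycd$, then $X$ begins with a long letter, and $y\#$ contains $XYc'$ for some letter $c'\ge c$.*

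*Proof.* If $Y$ is empty, then $X$ begins with $c$. Otherwise the first letter of $Y$ follows $d$ in $XY$, so it is long.

Take an occurrence of $xx$ in $w$ and the corresponding occurrence of $XY$ in $y$. Let $c'$ be the next letter of $y\#$. We may assume $c'\ne\#$. At the position of $w$ where $c'$ starts, both $c'u$ and the remaining part $cd$ of the square occur. If $\|c'\|=\|c\|$, then $c'=c$. It remains to exclude $\|c'\|<\|c\|$.

In that case, write $c=c'g$ with $g$ nonempty, as words over the alphabet of $w$. The word $c'u$ is not a prefix of $cu$, because $cu$ has no internal occurrence of $u$. On the other hand, $cd$ is a prefix of $cu$. Since one of $cd$ and $c'u$ is a prefix of the other, $cd$ must be a prefix of $c'u$. Thus $gd$ is a prefix of $u$.

Write $u=gu'$. The word $u'$ begins with $d$ and inherits the period $\|d\|$ from $u$. So $u'$ is a prefix of $d^\omega$, and hence of $u$. Then $u=gu'$ is a prefix of $gu$, and $c'u$ is a prefix of $cu$. This is a contradiction. ∎

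We single out two disjoint sets of *exceptional* roots.

* $E_1$ consists of the roots $X=Ycd$ for which $XYc$ does not occur in $y$.
* $E_2$ consists of the roots $X=Yc$ that begin with a long letter and for which every occurrence of $XY$ in $y\#$ is followed by a short letter.

**Lemma 4.2** (Two circuit counts). *We have $|R|-|E_1|\le N$ and $|R|-|E_2|\le N$.*

*Proof.* Every root outside $E_1$ belongs to $T_2(y)$. Proposition 3.3 gives the first inequality.

For the second, let $\tau$ be one of the two types, long or short. Cut $y\#$ before every letter of type $\tau$, and regard the pieces between consecutive cuts as new letters. Call the resulting word $y^\tau$. Its length is at most the number of letters of type $\tau$ in $y$, so
$$|y^{\rm long}|+|y^{\rm short}|\le N .\tag{2}$$

Let $X\in R\setminus E_2$ begin with a letter of type $\tau$. Cutting $X$ in the same way gives a word $X^\tau$, which determines $X$. Write $X=X'Q$, where $Q$ is the last piece. We claim that some occurrence of $XX'$ in $y\#$ is followed by a letter of type $\tau$.

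* If $\tau$ is long, then $X'=Y$. For $X=Ycd$, the claim follows from Lemma 4.1, since a letter $c'\ge c$ is long. For $X=Yc$, it holds because $X\notin E_2$.
* If $\tau$ is short, then $X=Yc$ by Lemma 4.1. The piece $Q$ begins with a short letter and ends with $c$. So $X'$ followed by that short letter is a prefix of $Y$. The claim follows because $XY$ occurs in $y$.

By the claim, $(X^\tau X^\tau)^-$ is a factor of $y^\tau$, that is, $X^\tau\in T_2(y^\tau)$. Apply Proposition 3.3 to both words $y^\tau$ and use (2). ∎

### 4.4 Weighted counting

The next lemma uses Lyndon words for two opposite orders, an idea of Bannai et al. [1]. Our repetitions can be shorter than two periods, so we give the argument in full.

**Lemma 4.3** (Number of exceptional roots). *We have $|E_1|+|E_2|\le N$.*

*Proof.* We assign distinct positions of $y$ to the exceptional roots.

Let $X=Z^r$ be exceptional, with $Z$ primitive and $p=|Z|$. For $X\in E_1$, the word $Z$ contains both $c$ and $d$, so $p\ge2$.

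First, $Z$ determines $X$. Suppose that $Z^{r'}$ is also a root, with $r'>r$. Then $y$ contains the prefix of $Z^\omega$ of length $2r'p-2\ge2rp$. So $XX$ occurs in $y$, and $X$ is not exceptional. Hence at most one power of $Z$ is exceptional.

Fix an occurrence of $XY$ in $y$, and let $e$ be the position just after it. If $X\in E_1$, choose the occurrence given by Lemma 4.1. The word $XY$ is a prefix of $Z^\omega$ whose next letter would be $c$, so $y_{e-p}=c$. The definitions of $E_1$ and $E_2$ give
$$
\begin{aligned}
y_e&>y_{e-p},& |XY|&\ge2p-2 &&\text{if }X\in E_1,\\
y_e&<y_{e-p},& |XY|&\ge2p-1 &&\text{if }X\in E_2 .
\end{aligned}\tag{3}
$$

The pair $(e,p)$ determines $X$. Indeed, (3) tells us which set contains $X$. The factor $y_{e-p}\cdots y_{e-1}$ is the rotation of $Z$ that starts at its second-last letter if $X\in E_1$, and at its last letter if $X\in E_2$. This determines $Z$, and hence $X$.

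*Roots with $p\ge2$.* For $X\in E_2$, take the Lyndon rotation of $Z$ for the order $<$. It starts at some offset between $0$ and $p-1$ in the chosen occurrence of $XY$. By (3), it lies entirely inside that occurrence.

For $X\in E_1$, take the Lyndon rotation for the reverse order. It begins with the largest letter of $Z$, which is long and so is not the final letter $d$. Its offset is at most $p-2$, and by (3) it again lies inside the occurrence.

In both cases, assign to $X$ the position $j$ of $y$ where this rotation starts.

Write $\pi_i=y_i\cdots y_N\#$. None of these suffixes is a prefix of another, so reversing the order of the letters reverses their lexicographic order. For $X\in E_2$ we have
$$\pi_{j+p}<\pi_j\qquad\text{and}\qquad\pi_{j+i}>\pi_j\quad(0<i<p).\tag{4}$$
The first inequality follows from (3), because the first mismatch compares $y_e$ with $y_{e-p}$. The others hold because a Lyndon word is unbordered and smaller than its nonempty proper suffixes. For $X\in E_1$, all inequalities in (4) are reversed.

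Since $p\ge2$, the comparison of $\pi_j$ with $\pi_{j+1}$ shows which set contains $X$. Then (4), or its reverse, determines $p$. Finally, $e$ is the least position $e\ge j+p$ with $y_e\ne y_{e-p}$. Thus $j$ determines $(e,p)$, and the positions assigned so far are distinct.

*Roots with $p=1$.* Such a root belongs to $E_2$ and is a power of a long letter $c$, which determines it. The letter $c$ is followed somewhere in $y$ by a short letter. Assign to the root the last position $j$ such that $y_{j-1}=c$ and $y_j$ is short. Different letters $c$ give different positions.

This position is not assigned to a root in $E_1$, since those positions hold long letters. Suppose that it is assigned to a root $X\in E_2$ with $p\ge2$. The corresponding word $Z$ begins and ends with long letters, so the offset $o$ of $j$ in the chosen occurrence of $XY$ satisfies $1\le o\le p-2$.

As $|XY|\ge2p-1$, the offsets $o-1$, $o$, $o+p-1$ and $o+p$ all lie in this occurrence. Hence $y_{j+p-1}y_{j+p}=y_{j-1}y_j$, contrary to the choice of $j$ as the last such position.

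All assigned positions are therefore distinct, and they lie in $\{1,\dots,N\}$. ∎

**Example continued.** In $y=A\,B_1\,A\,B_2\,A$, the roots $B_1A$ and $B_2A$ belong to $E_1$ and receive the positions 2 and 4. The roots $B_1$ and $B_2$ belong to $E_2$ and receive the positions 3 and 5. The roots $AB_1$ and $AB_2$ are not exceptional.

*Proof of Theorem 1.3(b).* Give each of the two counts in Lemma 4.2 the weight $1/2$. Each exceptional root then has total weight $1/2$, and every other root has weight $1$. Thus
$$|R|-\frac{|E_1|+|E_2|}{2}\le N .$$
By Lemma 4.3, $|R|\le3N/2$. Since $|R|$ is an integer, the bound follows. ∎

For the words of Theorem 1.2 we have $N=2M+1$. The upper bound is then $3M+1$, and at least $3M$ roots occur. Hence the coefficient $3/2$ in Theorem 1.3(b) is optimal, even over two letters.

## 5 Concluding remarks

Conjecture 1.1 is false, although it holds whenever the occurrences of the common prefix do not overlap. Allowing the occurrences to overlap in pairs raises the optimal coefficient for squares from $1$ to exactly $3/2$.

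Two questions remain. First, does $|R_2(w,u)|\le\frac32(|w|_u-1)$ hold without any restriction on overlaps? Our proof does not cover this case. When two short letters are adjacent, one root can be missed by both counts of Lemma 4.2.

Second, our counterexample concerns squares only. For $\ell\ge3$, Theorem 1.3(a) gives the conjectured bound in the absence of overlaps, while Theorem 1.3(c) loses one in the factor $\ell-1$. Does Conjecture 1.1 hold for all $\ell\ge3$?
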